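\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\baire}{\omega^\omega}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cc}{\mathfrak{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Forcing properties of the density zero ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
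We show that the ideal $\Z$ of sets of asymptotic density zero can be
destroyed without adding a dominating real. The forcing is a Mathias
forcing whose side conditions are the sets of positive density along
an ultrafilter, and we express predensity in it as a compactness
condition on the ultrafilter. We then prove that each of
$\bb<\cov^*(\Z)$ and $\non^*(\Z)<\dd$ is consistent, with arbitrary
uncountable regular values. These results extend to all tall analytic
P-ideals with the Fubini property.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the ideal $\Z$ of sets of asymptotic
density zero, and the forcing notions which destroy it. A forcing
\emph{destroys} an ideal $J$ on $\omega$ if it adds an infinite set
having finite intersection with every ground model member of $J$. We
write $J\le_K J'$, and say that $J$ is \emph{Kat\v etov below} $J'$, if
there is $f:\omega\to\omega$ with $f^{-1}(D)\in J'$ for all $D\in J$.
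In this case any forcing which destroys $J'$ destroys $J$. One
therefore hopes to tell from the position of $J$ in this order which
reals have to be added when $J$ is destroyed.

The Kat\v etov order is known to govern a number of forcing
properties. Sabok and Zapletal \cite{SZ} studied the forcings given by
$\sigma$-ideals generated by closed sets by means of tree forcings
$Q(J)$. For these they found the critical families for adding Cohen
reals, adding independent reals and preserving outer measure. All
their forcings preserve Baire category, so dominating reals do not
enter the picture.

Much less is known about dominating reals. Every $F_\sigma$ ideal can
be destroyed by an $\baire$-bounding forcing \cite{La2}, while
destroying $\Fin\times\Fin$ amounts to adding a dominating real. The
standard test case between these extremes is $\Z$, which is neither
above $\Fin\times\Fin$ nor below any $F_\sigma$ ideal. No forcing which
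preserves Baire category destroys it, and the Mathias--Prikry forcing
of its dual filter adds a dominating real \cite{GHM}. The problem is
usually stated in terms of the following cardinals.

\begin{definition}
Let $J$ be a tall ideal. Then $\cov^*(J)$ is the least size of a family
$\mathcal A\subseteq J$ such that every infinite set has infinite
intersection with a member of $\mathcal A$. Dually, $\non^*(J)$ is the
least size of a family $\mathcal X$ of infinite sets such that every
member of $J$ has finite intersection with a member of $\mathcal X$.
\end{definition}

Hern\'andez-Hern\'andez and Hru\v s\'ak \cite{HH} proved that
$$\min\{\bb,\cov(\N)\}\le\cov^*(\Z)\le\max\{\bb,\non(\N)\}.$$
Raghavan and Shelah \cite{RS} proved that $\cov^*(\Z)\le\dd$ and
$\bb\le\non^*(\Z)$; in particular, a proper forcing which destroys $\Z$
adds an unbounded real. Raghavan \cite{Ra} improved their bounds to
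$\cov^*(\Z)\le\max\{\bb,\mathfrak{s}(\mathfrak{pr})\}$ and
$\min\{\dd,\mathfrak r\}\le\non^*(\Z)$, where
$\mathfrak{s}(\mathfrak{pr})$ is a variant of the splitting number.

These papers leave open whether $\cov^*(\Z)\le\bb$, whether
$\dd\le\non^*(\Z)$, and whether destroying $\Z$ requires a dominating
real. The first question is still listed as open in the recent paper
\cite{Ci}. We answer all three in the negative.

\begin{theorem}\label{single}
There is a proper, almost $\baire$-bounding forcing which destroys
$\Z$. In particular, this forcing adds no dominating real and
preserves every unbounded family of the ground model.
\end{theorem}

\begin{theorem}\label{models}
Assume GCH and let $\kappa<\lambda$ be uncountable regular cardinals.
Each of the following holds in some ccc extension:
\begin{enumerate}
\item $\bb=\kappa$ and $\cov^*(\Z)=\cc=\lambda$;
\item $\non^*(\Z)=\kappa$ and $\dd=\cc=\lambda$.
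\end{enumerate}
\end{theorem}

By \cite[Section 3]{SZ}, an analytic ideal $J$ has the Fubini property
if and only if $Q(J)$ preserves outer Lebesgue measure. Hru\v s\'ak's
Measure Dichotomy \cite{Hr} puts $\Z$ at the top of the analytic
P-ideals with this property, so our results apply to all of them.

\begin{corollary}\label{fubini}
Let $J$ be a tall ideal with $J\le_K\Z$, for example a tall analytic
P-ideal with the Fubini property. The forcing of Theorem~\ref{single}
destroys $J$. For all such $J$ we have $\cov^*(J)=\lambda$ in the first
model of Theorem~\ref{models} and $\non^*(J)\le\kappa$ in the second.
\end{corollary}

Our forcing is built from a measure, and the next observation shows
that this cannot be avoided. Its proof is short and it may well be
known.

\begin{proposition}\label{random}
A forcing which destroys $\Z$ adds a dominating real or a random real.
\end{proposition}

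To prove the theorems we introduce a forcing $\M(U)$, where $U$ is an
ultrafilter on the set of dyadic intervals. Its side conditions are
the sets of positive density along $U$. The definition is suggested by
Farah's decomposition of $\mathcal P(\omega)/\Z$ into
$\mathcal P(\omega)/\Fin$ followed by a measure algebra \cite{Fa}.

The main new step is Proposition~\ref{criterion}. It says that a
countable set of conditions is predense exactly when $U$ misses a
certain $\sigma$-compact family of \emph{forbidden} sets of intervals.
This allows us to use two methods developed for Mathias forcing with an
ultrafilter. One is forcing with $F_\sigma$ filters \cite{La1}, used to
avoid dominating reals in \cite{Ca,Br,GHM} in the line of Shelah's model
of $\bb<\mathfrak s$ \cite{Sh}. The other is the matrix iteration of
Blass and Shelah \cite{BS}, in the form given by Brendle and Fischer
\cite{BF}. The idea of forbidden sets comes from \cite{BS}, where they
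are the side conditions themselves.

\medskip

Section~\ref{sec:forcing} introduces $\M(U)$ and
Section~\ref{sec:forbidden} characterizes its predense sets.
Theorem~\ref{single} is proved in Section~\ref{sec:generic} and
Theorem~\ref{models} in Section~\ref{sec:matrix}.
Section~\ref{sec:other} contains the proofs of Corollary~\ref{fubini}
and Proposition~\ref{random}.

\section{Notation}

For forcing and cardinal invariants we follow \cite{BJ}. Ideals on
$\omega$ are proper and contain all finite sets, and ultrafilters are
nonprincipal. We identify $\mathcal P(\omega)$ with the Cantor space.
For finite $s,t\subseteq\omega$, the symbol $s\sqsubseteq t$ means that
$s$ is an initial segment of $t$.

Let $I_n=[2^n,2^{n+1})$ and $\mu_n(A)=2^{-n}|A\cap I_n|$. Then $A\in\Z$
if and only if $\mu_n(A)\to0$. For an ultrafilter $U$ put
$$\mu_U(A)=\lim_{n\to U}\mu_n(A).$$
This is a finitely additive probability measure on $\mathcal P(\omega)$
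which vanishes on $\Z$.

A function $c\in\baire$ is \emph{unbounded over} a model $M$ if for
every $f\in M\cap\baire$ there are infinitely many $j$ with $f(j)<c(j)$.

A forcing is \emph{almost $\baire$-bounding} \cite{Sh} if for every
condition $p$ and name $\dot f$ for an element of $\baire$ there is
$g\in\baire$ with the following property: for every infinite
$X\subseteq\omega$, some $q\le p$ forces that $\dot f(j)\le g(j)$ for
infinitely many $j\in X$. Such a forcing preserves every unbounded
family. Indeed, take a member $h$ of the family which is not dominated
by $g$, and let $X=\{j:g(j)<h(j)\}$.

\section{Mathias forcing with a density}\label{sec:forcing}

Throughout this section $U$ is an ultrafilter. We begin with a standard
saturation property of $\mu_U$.

\begin{lemma}\label{saturation}
Let $A_0\supseteq A_1\supseteq\dots$ be subsets of $\omega$ with
$\mu_U(A_k)\ge r$ for all $k$. There is $A'\subseteq A_0$ such that
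$\mu_U(A')\ge r$ and $\mu_U(A'\setminus A_k)=0$ for all $k$.
\end{lemma}

\begin{proof}
The sets $W_k=\{n\ge k:\mu_n(A_k)>r-2^{-k}\}$ belong to $U$. Let $k(n)$
be the largest $k$ with $n\in W_k$, or $0$ if there is none. Put
$A'=\bigcup_n(A_{k(n)}\cap I_n)$. If $n\in W_k$, then $k(n)\ge k$, so
$A'\cap I_n\subseteq A_k$ and $\mu_n(A')>r-2^{-k}$.
\end{proof}

\begin{definition}
The conditions of $\M(U)$ are the pairs $(s,A)$ where
$s\subseteq\omega$ is finite, $A\subseteq\omega$ and $\mu_U(A)>0$. We
let $(t,B)\le(s,A)$ if $s\sqsubseteq t$, $t\setminus s\subseteq A$ and
$B\subseteq A$.
\end{definition}

Compatibility in $\M(U)$ has two parts, one of which does not involve
$U$. For arbitrary pairs $(s,A)$ and $(t,B)$, say that $(s,A)$
\emph{admits} $(t,B)$ if
\begin{itemize}
\item either $s\sqsubseteq t$ and $t\setminus s\subseteq A$,
\item or $t\sqsubseteq s$ and $s\setminus t\subseteq B$.
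\end{itemize}
For fixed $s,t,B$ this is a clopen condition on $A$, and it persists
when $A$ is enlarged.

\begin{lemma}\label{compatible}
Two conditions $(s,A)$ and $(t,B)$ are compatible if and only if
$(s,A)$ admits $(t,B)$ and $\mu_U(A\cap B)>0$.
\end{lemma}

\begin{proof}
If both requirements hold, then $(s\cup t,A\cap B)$ is a common
extension. Conversely, if $(r,C)$ is a common extension, then $s$ and
$t$ are initial segments of $r$, $r\setminus s\subseteq A$,
$r\setminus t\subseteq B$ and $C\subseteq A\cap B$.
\end{proof}

\begin{proposition}\label{basic}
The forcing $\M(U)$ is ccc and destroys $\Z$.
\end{proposition}

\begin{proof}
Given uncountably many conditions, we find $k$ such that uncountably
many of them have the same first coordinate and a second coordinate of
measure greater than $1/k$. Among any $k$ of these, two second
coordinates meet in a set of positive measure. The corresponding
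conditions are compatible.

Let $a$ be the union of the first coordinates of the conditions in the
generic filter. By density, $a$ is infinite. If $D\in\Z$, then every
condition $(s,A)$ has the extension $(s,A\setminus D)$, which forces
$a\cap D\subseteq s$.
\end{proof}

\section{Forbidden sets}\label{sec:forbidden}

In this section we determine for which $U$ a given countable set is
predense in $\M(U)$. A side condition $A$ which witnesses a failure of
predensity may be independent of all the sets appearing in the given
conditions. We therefore record only a lower bound for its density in
each interval, outside one approximating set.

A \emph{frame} is a pair $(\C,\nu)$, where $\C$ is a countable algebra
of subsets of $\omega$ and $\nu$ is a finitely additive probability
measure on $\C$. An ultrafilter $U$ \emph{agrees} with the frame if
$\mu_U\restriction\C=\nu$. A \emph{test} is a triple $\tau=(s,C,\eps)$,
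where $s\subseteq\omega$ is finite, $C\in\C$ and $\eps>0$ is rational.
There are countably many tests.

\begin{definition}\label{forbidden}
Fix a frame, a test $\tau=(s,C,\eps)$ and a set
$D\subseteq[\omega]^{<\omega}\times\C$. Let $\Phi(D,\tau)$ be the family
of all $L\subseteq\omega$ for which there is $A\subseteq\omega$ such
that
\begin{enumerate}
\item[(i)] $\mu_n(A\setminus C)\ge2\eps$ for every $n\in L$;
\item[(ii)] $\nu\big((B_1\cup\dots\cup B_k)\setminus C\big)\le\eps$
whenever $(t_1,B_1),\dots,(t_k,B_k)$ are members of $D$ admitted by
$(s,A)$.
\end{enumerate}
We say that $L$ is \emph{forbidden by $D$} if $L\in\Phi(D,\tau)$ for
some test $\tau$.
\end{definition}

The frame is suppressed in the notation, and no ultrafilter appears in
the definition. Both (i) and (ii) are closed conditions on the pair
$(L,A)$. Hence $\Phi(D,\tau)$ is compact, and it is clearly closed under
subsets. Also
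\begin{equation}\label{monotone}
E\subseteq D\quad\text{implies}\quad\Phi(D,\tau)\subseteq\Phi(E,\tau).
\end{equation}

\begin{proposition}\label{criterion}
Suppose that $U$ agrees with a frame $(\C,\nu)$, and let $D$ be a set of
conditions of $\M(U)$ whose second coordinates belong to $\C$. Then $D$
is predense in $\M(U)$ if and only if no set in $U$ is forbidden by $D$.
\end{proposition}

\begin{proof}
Suppose first that $L\in U$ is forbidden, with a test $(s,C,\eps)$ and a
witness $A$. By (i), $\mu_U(A\setminus C)\ge2\eps$. Let $B_0,B_1,\dots$
list the second coordinates of the members of $D$ admitted by $(s,A)$;
if the list is finite, continue it with empty sets. By (ii), each of the
sets
$$A_k=A\setminus(C\cup B_0\cup\dots\cup B_k)$$
has measure at least $\eps$. Lemma~\ref{saturation} gives
$A'\subseteq A$ such that $\mu_U(A')\ge\eps$ and $\mu_U(A'\cap B_k)=0$
for all $k$. Every pair admitted by $(s,A')$ is admitted by $(s,A)$. By
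Lemma~\ref{compatible}, the condition $(s,A')$ is incompatible with all
members of $D$.

Conversely, suppose that a condition $(s,A)$ is incompatible with all
members of $D$. Fix a rational $\eps$ with $0<2\eps<\mu_U(A)$. Let
$\mathcal B\subseteq\C$ consist of the finite unions, including the
empty one, of second coordinates of members of $D$ admitted by $(s,A)$.
Choose $C\in\mathcal B$ such that
$$\nu(C)\ge\sup\{\nu(B):B\in\mathcal B\}-\eps.$$
For $B\in\mathcal B$ we have
$\nu(B\setminus C)=\nu(B\cup C)-\nu(C)\le\eps$, so (ii) holds. By
Lemma~\ref{compatible}, $\mu_U(A\cap C)=0$, and hence
$\mu_U(A\setminus C)>2\eps$. Therefore the set
$L=\{n:\mu_n(A\setminus C)\ge2\eps\}$ belongs to $U$, and $A$ witnesses
that it is forbidden.
\end{proof}

We will use compactness in the following form. Let
$K\subseteq\mathcal P(\omega)$ be compact, and for $i<k$ let $D_i$ and
$\tau_i$ be as in Definition~\ref{forbidden}, possibly for different
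frames. Say that $K$ and $\langle D_i,\tau_i:i<k\rangle$ \emph{cover} if
$$\omega=Y\cup L_0\cup\dots\cup L_{k-1}$$
for some $Y\in K$ and some $L_i\in\Phi(D_i,\tau_i)$.

\begin{lemma}\label{compact}
If $K$ and $\langle D_i,\tau_i:i<k\rangle$ do not cover, then there are
finite sets $E_i\subseteq D_i$ such that $K$ and
$\langle E_i,\tau_i:i<k\rangle$ do not cover. Moreover, covering is
absolute between transitive models of ZFC which contain codes for the
data.
\end{lemma}

\begin{proof}
Consider the tuples $(Y,L_0,A_0,\dots,L_{k-1},A_{k-1})$ such that $Y$
and the sets $L_i$ form a cover, with $Y\in K$ and with $A_i$ witnessing
$L_i\in\Phi(D_i,\tau_i)$. They form a compact set. Each instance of (ii)
involves only finitely many members of $D_i$. Hence this compact set is
the intersection of the downward directed family of analogous compact
sets obtained from finite subsets of the $D_i$. If the intersection is
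empty, then so is one member of the family.

By K\"onig's lemma, a closed subset of the Cantor space is empty if and
only if its defining tree is finite. This is absolute.
\end{proof}

\section{The generic ultrafilter}\label{sec:generic}

In this section we prove Theorem~\ref{single}. Let $\F$ be the poset of
all $F_\sigma$ ideals on $\omega$, in which a larger ideal is a stronger
condition. This poset is $\sigma$-closed. If $H\in\F$ and $L\notin H$,
then $H$ and $\omega\setminus L$ generate a condition. Thus the union of
the generic filter is a maximal ideal. Let $\dot U$ be a name for the
dual ultrafilter.

\begin{proof}[Proof of Theorem~\ref{single}]
By Proposition~\ref{basic}, the iteration $\F*\M(\dot U)$ is proper and
destroys $\Z$. We show that it is almost $\baire$-bounding. Fix a
condition $(H_0,\dot r)$ and a name $\dot f$ for an element of $\baire$.

In the $\F$-extension, choose maximal antichains $D_j$ of $\M(U)$ and
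functions $v_j:D_j\to\omega$ such that each $p\in D_j$ forces
$\dot f(j)=v_j(p)$. The antichains are countable. Let $\C$ be the
algebra generated by the second coordinates of their members, and let
$\nu=\mu_U\restriction\C$. All these objects are coded by one real, so
they belong to the ground model. Fix them, together with a condition
$H\supseteq H_0$ which forces that they have the stated properties.
Until the end of the proof we work with the frame $(\C,\nu)$.

Every set $L$ forbidden by some $D_j$ belongs to $H$. Otherwise an
extension of $H$ would force $L\in\dot U$, contrary to
Proposition~\ref{criterion}.

Write $H$ as an increasing union of compact sets $K_j$. Let
$\langle\tau_i:i<\omega\rangle$ list all tests, each infinitely often.
Since $H$ is a proper ideal, for each $j$ the set $K_j$ and the sequence
$\langle D_j,\tau_i:i<j\rangle$ do not cover. By Lemma~\ref{compact} and
(\ref{monotone}), there is a finite $E_j\subseteq D_j$ such that
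\begin{equation}\label{nocover}
K_j\text{ and }\langle E_j,\tau_i:i<j\rangle\text{ do not cover.}
\end{equation}
Let $g(j)$ be an upper bound for the values of $v_j$ on $E_j$.

Now let $X\subseteq\omega$ be infinite. For $m<\omega$ put
$$E_{X,m}=\bigcup\{E_j:j\in X,\ j\ge m\}.$$
Let $H_X$ consist of all finite unions of members of $H$ and of sets
forbidden by some $E_{X,m}$. This family is $\sigma$-compact, and it is
closed under subsets and finite unions.

\begin{claim}
$\omega\notin H_X$.
\end{claim}

Suppose that $\omega=Y\cup L_0\cup\dots\cup L_{k-1}$, where $Y\in H$ and
$L_l\in\Phi(E_{X,m_l},\tau_{i_l})$. Since every test is listed
infinitely often, we may take the indices $i_l$ to be distinct. Pick
$j\in X$ larger than all $m_l$ and all $i_l$, with $Y\in K_j$. Then
$E_j\subseteq E_{X,m_l}$, so $L_l\in\Phi(E_j,\tau_{i_l})$ by
(\ref{monotone}). The empty set belongs to $\Phi(E_j,\tau)$ for every
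test $\tau$ such that $\Phi(E_j,\tau)$ is nonempty. To avoid any concern
about empty families, we adopt the convention that in a cover any of
the sets $L_i$ may be omitted. Lemma~\ref{compact} remains valid with
this convention, by applying it to each of the finitely many
subsequences, and so does the derivation of (\ref{nocover}). The sets
$Y$ and $L_l$ now contradict (\ref{nocover}), which proves the Claim.

\smallskip

Thus $H_X$ is a condition stronger than $H$. It forces that $\dot U$
agrees with the frame and contains no set forbidden by any $E_{X,m}$. By
Proposition~\ref{criterion}, it forces that every $E_{X,m}$ is predense
in $\M(\dot U)$. Hence $(H_X,\dot r)$ forces that for every $m$ there is
$j\in X$ with $j\ge m$ such that the generic filter meets $E_j$. For
this $j$ we have $\dot f(j)\le g(j)$.
\end{proof}

We used only that the sets $I_n$ are finite and pairwise disjoint and
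that $\mu_n$ is a probability measure on $I_n$. For any such data and
any $F_\sigma$ ideal $H$, the same forcing taken below $H$ destroys the
ideal
$$\{A:\{n:\mu_n(A)\ge\eps\}\in H\text{ for every }\eps>0\}.$$
Taking the sets $I_n$ to be singletons, we get the $F_\sigma$ ideals as a
special case.

\section{Matrix iterations}\label{sec:matrix}

In this section we prove Theorem~\ref{models}. We first show how to
carry the forcing $\M(U)$ from one model to a larger one.

Let $M\subseteq N$ be transitive models of ZFC. Let $U$ be an
ultrafilter in $M$ and let $U'\supseteq U$ be an ultrafilter in $N$.
Then $\mu_{U'}$ and $\mu_U$ coincide on the sets from $M$. By
Lemma~\ref{compatible}, $\M(U)$ is a suborder of $\M(U')$ with the same
incompatibility relation.

\begin{definition}
We say that $U'$ is a \emph{faithful} extension of $U$ if every maximal
antichain of $\M(U)$ which belongs to $M$ is predense in $\M(U')$.
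\end{definition}

This relation is transitive. If it holds, then an $\M(U')$-generic
filter over $N$ restricts to an $\M(U)$-generic filter over $M$.

\begin{proposition}\label{successor}
Suppose that $U$ is an ultrafilter in $M$ and that $c\in N\cap\baire$ is
unbounded over $M$. Then $N$ contains a faithful extension $U'$ of $U$
such that, for every $\M(U')$-generic $G$ over $N$, the function $c$ is
unbounded over $M[G\cap\M(U)]$.
\end{proposition}

\begin{proof}
By a \emph{scheme} we mean a sequence
$S=\langle D_j,v_j:j<\omega\rangle\in M$, where each $D_j$ is a maximal
antichain of $\M(U)$ and $v_j:D_j\to\omega$. The frame of $S$ consists
of the algebra generated by the second coordinates of all members of the
$D_j$, together with the restriction of $\mu_U$. This frame and all its
tests belong to $M$. In $N$ define
$$E(S,m)=\{p:\text{for some }j\ge m,\ p\in D_j\text{ and }v_j(p)<c(j)\}.$$

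\begin{claim}
In $N$, no $W\in U$ is covered by finitely many sets, each of which is
forbidden by a set of the form $E(S,m)$.
\end{claim}

Suppose that $W\subseteq L_0\cup\dots\cup L_{k-1}$, where
$L_i\in\Phi(E(S_i,m_i),\tau_i)$ and
$S_i=\langle D^i_j,v^i_j:j<\omega\rangle$. Put
$K=\{\omega\setminus W\}$.

Work in $M$ and fix $j$. By Proposition~\ref{criterion}, no set
forbidden by $D^i_j$ belongs to $U$. Hence $K$ and
$\langle D^i_j,\tau_i:i<k\rangle$ do not cover. By Lemma~\ref{compact}
there are finite $E^i_j\subseteq D^i_j$ such that $K$ and
$\langle E^i_j,\tau_i:i<k\rangle$ do not cover. Let $g(j)$ bound the
values of $v^i_j$ on $E^i_j$ for all $i<k$. Making these choices for all
$j$ inside $M$, we get $g\in M$.

Now pick $j\ge\max_i m_i$ with $g(j)<c(j)$. Then
$E^i_j\subseteq E(S_i,m_i)$, so $L_i\in\Phi(E^i_j,\tau_i)$ by
(\ref{monotone}). Thus $K$ and $\langle E^i_j,\tau_i:i<k\rangle$ cover
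in $N$. This contradicts the absoluteness in Lemma~\ref{compact} and
proves the Claim.

\smallskip

By the Claim, $N$ contains an ultrafilter $U'\supseteq U$ no member of
which is forbidden by any $E(S,m)$. It agrees with the frames of all
schemes. By Proposition~\ref{criterion}, applied in $N$, every $E(S,m)$
is predense in $\M(U')$.

Let $D\in M$ be a maximal antichain. For the scheme with $D_j=D$ and
$v_j=0$ we have $E(S,0)\subseteq D$, so $D$ is predense in $\M(U')$.
Hence $U'$ is faithful. Finally, let $\dot f\in M$ be an $\M(U)$-name
for an element of $\baire$. Take a scheme in which each $p\in D_j$
forces $\dot f(j)=v_j(p)$. The filter $G$ meets every $E(S,m)$, so
$\dot f(j)<c(j)$ holds for infinitely many $j$.
\end{proof}

\begin{proposition}\label{limit}
Let $\gamma$ be a limit ordinal and let
$\langle M_\alpha:\alpha<\gamma\rangle$ be an increasing chain of inner
models of $N$, uniformly definable in $N$. Suppose that
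$\langle U_\alpha:\alpha<\gamma\rangle\in N$, where each $U_\alpha$ is
an ultrafilter in $M_\alpha$ which faithfully extends the earlier ones.
Then $N$ contains a faithful extension of all the $U_\alpha$.
\end{proposition}

\begin{proof}
Give each maximal antichain $D\in M_\alpha$ of $\M(U_\alpha)$ the frame
generated by its second coordinates, with the restriction of
$\mu_{U_\alpha}$. Consider finitely many such antichains, one test for
each of them, and a set $W\in\bigcup_\alpha U_\alpha$. For a
sufficiently large $\alpha$, all these objects belong to $M_\alpha$, the
antichains are maximal in $\M(U_\alpha)$, and $W\in U_\alpha$. By
Proposition~\ref{criterion}, in $M_\alpha$ the set $W$ is not covered by
the corresponding forbidden sets. By Lemma~\ref{compact}, the same is
true in $N$.

Therefore $\bigcup_\alpha U_\alpha$ extends in $N$ to an ultrafilter
which contains no set forbidden by any of these antichains. By
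Proposition~\ref{criterion}, this ultrafilter is as required.
\end{proof}

The remaining tools are standard; see \cite{BS}, \cite{BF} and
\cite{Me}. We write $P\lessdot P'$ if $P$ is a complete suborder of
$P'$.

\begin{lemma}\label{standard}
Let $\langle P_\xi,\dot Q_\xi\rangle$ and
$\langle P'_\xi,\dot Q'_\xi\rangle$ be finite support iterations of ccc
forcing notions with $P_0\lessdot P'_0$.
\begin{enumerate}
\item Suppose that $P_\xi\lessdot P'_\xi$. Suppose also that $P'_\xi$
forces that $\dot Q_\xi$ is a suborder of $\dot Q'_\xi$ and that every
maximal antichain of $\dot Q_\xi$ from the $P_\xi$-extension is a
maximal antichain of $\dot Q'_\xi$. Then $P_{\xi+1}\lessdot P'_{\xi+1}$.
\item If $\delta$ is a limit ordinal and $P_\xi\lessdot P'_\xi$ for all
$\xi<\delta$, then $P_\delta\lessdot P'_\delta$. If, in addition, a real
in the $P'_0$-extension is forced to be unbounded over the
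$P_\xi$-extension for every $\xi<\delta$, then it is forced to be
unbounded over the $P_\delta$-extension.
\item If $M\subseteq N$, $c\in N$ is unbounded over $M$, $Q\in M$ is a
poset and $G$ is $Q$-generic over $N$, then $c$ is unbounded over $M[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{models}]
Let $\theta$ and $\rho$ be uncountable regular cardinals. We will take
$(\theta,\rho)=(\kappa,\lambda)$ for (1) and
$(\theta,\rho)=(\lambda,\kappa)$ for (2). Fix ordinals
$\alpha_\xi<\theta$ for odd $\xi<\rho$. If $\theta<\rho$, choose them so
that every value is taken cofinally often.

We construct posets $P_{\alpha,\xi}$ for $\alpha\le\theta$ and
$\xi\le\rho$, and write $V_{\alpha,\xi}$ for the corresponding
extensions. The poset $P_{\alpha,0}$ adds Cohen reals $c_\beta\in\baire$
for $\beta<\alpha$. For each fixed $\alpha$, the sequence
$\langle P_{\alpha,\xi}:\xi\le\rho\rangle$ is a finite support iteration
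of ccc forcing notions. The conditions of the iterands are coded by
reals, and we use only nice names for them. By induction on $\xi$ we
maintain the following:
\begin{enumerate}
\item[(a)] $P_{\alpha,\xi}\lessdot P_{\beta,\xi}$ for
$\alpha\le\beta\le\theta$;
\item[(b)] $c_\alpha$ is unbounded over $V_{\alpha,\xi}$ for each
$\alpha<\theta$;
\item[(c)] $P_{\theta,\xi}=\bigcup_{\alpha<\theta}P_{\alpha,\xi}$.
\end{enumerate}
These statements hold for $\xi=0$. At limit stages (a) and (b) follow
from Lemma~\ref{standard}(2), and (c) follows from the finiteness of
supports.

Suppose that $\xi$ is even. By recursion on $\alpha\le\theta$ choose
names for ultrafilters $U_\alpha\in V_{\alpha,\xi}$, each a faithful
extension of the earlier ones. The ultrafilter $U_0$ is arbitrary. To
get $U_{\alpha+1}$, apply Proposition~\ref{successor} to the models
$V_{\alpha,\xi}\subseteq V_{\alpha+1,\xi}$ and the real $c_\alpha$. At
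limit $\alpha$ apply Proposition~\ref{limit}. The iterand over
$V_{\alpha,\xi}$ is $\M(U_\alpha)$. Then (a) holds at $\xi+1$ by
Lemma~\ref{standard}(1), and (b) holds by the choice of $U_{\alpha+1}$.
Let $a_\xi$ be the generic set added by $\M(U_\theta)$.

Suppose that $\xi$ is odd. The iterand over $V_{\alpha,\xi}$ is trivial
if $\alpha\le\alpha_\xi$. If $\alpha>\alpha_\xi$, it is the Hechler poset
of the model $V_{\alpha_\xi,\xi}$. Now (a) and (b) follow from
Lemma~\ref{standard}(1) and (3).

It remains to check (c) at $\xi+1$. By the ccc and by (c) at $\xi$, a
nice $P_{\theta,\xi}$-name for a condition of the iterand is a
$P_{\alpha,\xi}$-name for all sufficiently large $\alpha<\theta$. For
these $\alpha$ it names a condition of the iterand over
$V_{\alpha,\xi}$. In the even case this holds because $\mu_{U_\theta}$
extends $\mu_{U_\alpha}$. This completes the construction.

We work in the final model $V_{\theta,\rho}$. By (c) and the ccc, each
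real belongs to $V_{\alpha,\xi}$ for some $\alpha<\theta$ and
$\xi<\rho$. A count of nice names gives $\cc\le\max\{\theta,\rho\}$.

By (b), any function in $\baire$ dominates only boundedly many of the
$c_\alpha$. Since $\theta$ is regular, we get
$$\bb\le\theta\le\dd.$$
By Proposition~\ref{basic}, each $D\in\Z$ has finite intersection with
$a_\xi$ for all sufficiently large even $\xi<\rho$. Since $\rho$ is
regular, we get
$$\non^*(\Z)\le\rho\le\cov^*(\Z).$$

For (1), it remains to see that $\bb\ge\kappa$. A family of fewer than
$\kappa$ functions is contained in some $V_{\alpha,\xi}$ with
$\alpha<\theta$ and $\xi<\rho$. It is bounded by the Hechler real added
at a later odd stage $\zeta$ with $\alpha_\zeta=\alpha$.

For (2), it remains to see that $\non^*(\Z)\ge\kappa$. A family of fewer
than $\kappa$ infinite sets is contained in some $V_{\theta,\xi}$ with
$\xi<\rho$. A later limit stage of the iteration adds a Cohen generic
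element of $\prod_nI_n$ over $V_{\theta,\xi}$. Its range belongs to $\Z$
and has infinite intersection with every set in the family.
\end{proof}

\section{Other ideals and random reals}\label{sec:other}

We first pass from $\Z$ to the ideals below it.

\begin{proof}[Proof of Corollary~\ref{fubini}]
The Measure Dichotomy \cite{Hr} states that every analytic P-ideal is
either Kat\v etov below $\Z$, or has a restriction to a positive set
which is Kat\v etov above the Solecki ideal. The second alternative
implies the failure of the Fubini property; see \cite{So} and
\cite[Section 3]{SZ}. So an analytic P-ideal with the Fubini property is
Kat\v etov below $\Z$.

Let $f$ witness $J\le_K\Z$. Suppose that an infinite set $a$ has finite
intersection with all members of $\Z$ from a model containing $f$. The
fibers of $f$ belong to $\Z$, so $f''a$ is infinite. It has finite
intersection with each $D\in J$ from that model, since
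$f^{-1}(D)\in\Z$. This proves the first assertion.

In the model $V_{\theta,\rho}$, the same argument shows that the sets
$f''a_\xi$ are infinite for all sufficiently large even $\xi$, and that
each $D\in J$ has finite intersection with all but boundedly many of
them. Hence $\non^*(J)\le\rho\le\cov^*(J)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{random}]
Identify $I_n$ with the set of binary strings of length $n$. Let $a$ be
an infinite set in the extension which has finite intersection with all
ground model members of $\Z$. By K\"onig's lemma there is $z\in2^\omega$
such that every initial segment of $z$ has infinitely many extensions in
$a$. Suppose that $z$ is not random over the ground model. Then
$z\in\bigcap_kO_k$ for a decreasing ground model sequence of open sets,
where $O_k$ has Lebesgue measure at most $2^{-k}$.

Let $C_k$ be the set of all strings $s$ with $[s]\subseteq O_k$. These
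sets decrease, and $\mu_n(C_k)\le2^{-k}$ for all $n$. By the choice of
$z$, each $a\cap C_k$ is infinite. Let $d(k)$ be the length of some
string in $a\cap C_k$ of length at least $k$.

For an increasing ground model function $g$ put
$$D_g=\bigcup_k\{s\in C_k:|s|\le g(k)\}.$$
If $n>g(k)$, then $D_g\cap I_n\subseteq C_{k+1}$. Thus $D_g$ is a ground
model member of $\Z$, and $a\cap D_g$ is finite. It follows that
$d(k)>g(k)$ for all but finitely many $k$. So $d$ is a dominating real.
\end{proof}

We have not characterized the Borel ideals which can be destroyed
without adding a dominating real. Corollary~\ref{fubini} suggests that
$\Z$ may be critical for this property among the ideals with the Fubini
property.

\begin{question}
Suppose that an analytic ideal $J$ has the Fubini property and is
destroyed by a proper forcing which adds no dominating real. Must
$J\le_K\Z$?
\end{question}

The iterations of Section~\ref{sec:matrix} add Cohen reals, and we do
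not know whether this is necessary.

\begin{question}
Is it consistent that $\max\{\bb,\cov(\mathcal M)\}<\cov^*(\Z)$?
\end{question}

\end{document}
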